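\documentclass[a4paper]{amsart}
\calclayout
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem*{nwarning}{Warning}
\setlist[enumerate]{itemsep=2pt, topsep=3pt, leftmargin=*, label=(\arabic*)}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\bCat}{\mathbf{Cat}}
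\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Lax}{\mathrm{Lax}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\Corr}{\mathbb{C}\mathrm{orr}}
\newcommand{\LCat}{\mathbb{C}\mathrm{at}^{\mathrm{lax}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rt}{\longrightarrow}

\title{On straightening for arbitrary functors of higher categories}
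\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend straightening and unstraightening from cocartesian fibrations to all functors between $(\infty,n)$-categories, for $1\leq n\leq\omega$. The slice over an $(\infty,n)$-category $B$ is equivalent, in a unique natural way, to the category of normal lax functors from $B$ to a virtual $\Theta_n$-category of correspondences. For locally cocartesian fibrations, the target can be taken to consist of diagrams of higher categories and lax transformations. We also show that for $n\geq 2$ no non-virtual target classifies all functors, in contrast with dimension one. The main combinatorial ingredient is a base change property of cellular maps in Joyal's category $\Theta_n$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A functor $p\colon E\rt B$ can be read as a family of categories $E_b$, indexed by the objects of $B$. The lifting properties of $p$ decide how this family varies. A cocartesian fibration gives a functor $B\rt\Cat$. A locally cocartesian fibration still gives a functor between fibers for each arrow of $B$, but these respect composition only up to a non-invertible comparison map. For a general $p$, an arrow gives just a correspondence between fibers. In each case one can recover $p$ from its \emph{straightening}; for general $p$ this goes back to B\'enabou (see \cite{Str}). All three statements hold for $(\infty,1)$-categories, by work of Lurie \cite{HTT,LurG} and Blom \cite{Blo}.

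The first statement has been extended to all dimensions. Nuiten \cite[Theorems A and C]{Nui} identifies the $d$-cocartesian fibrations over an $(\infty,d+1)$-category $B$ with the functors $B\rt\bCat_d$ to the $(\infty,d+1)$-category of $(\infty,d)$-categories. Loubaton \cite{Lou} and Gepner--Heine \cite{GH2} treat the case $d=\omega$, and Loubaton also allows maps that do not preserve cocartesian cells. All of these results require $p$ to be a cocartesian fibration.

\medskip

The aim of this text is to remove that hypothesis, in every dimension. From now on we write \emph{$n$-category} for $(\infty,n)$-category. Let $\Theta_n$ be Joyal's category of globular pasting diagrams and let $D_k\in\Theta_n$ be the $k$-dimensional globe. A \emph{$\Theta_n$-category} is a $\Theta_n^{\op}$-diagram of $1$-categories satisfying the Segal conditions. It has a \emph{category} of $k$-cells for each $k$, and for $n=1$ it is a double category. In a \emph{virtual} $\Theta_n$-category one does not ask for composites of cells, but only for a notion of morphism from a pasting diagram of cells to a single cell.

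This is enough to define the category $\Lax(B,\bX)$ of \emph{normal lax functors} from an $n$-category $B$ to a virtual $\Theta_n$-category $\bX$. Such a functor assigns a $k$-cell to each $k$-morphism of $B$ and preserves sources, targets and identities. It also comes with coherent comparison morphisms for all pasting diagrams in $B$ (Definition \ref{def:lax}). Our main result is the following:

\begin{introtheorem}[Theorem \ref{thm:all}]\label{A}
Let $1\leq n\leq\omega$. There is a virtual $\Theta_n$-category $\Corr_n$, whose category of $k$-cells is $\Cat_n/D_k$, together with an equivalence
$$
\St\colon \Cat_n/B\ \simeq\ \Lax(B,\Corr_n)\colon \Un
$$
that is natural in the $n$-category $B$. The space of such natural equivalences is contractible.
\end{introtheorem}

The equivalence respects the tensoring over $\Cat_n$, so it is one of $(n+1)$-categories (Remark \ref{rem:enriched}). Its proof uses straightening only for $1$-categories. The difficulty lies in constructing $\Corr_n$. A pasting diagram in $\Corr_n$ is a family of functors over the cells of some $\theta\in\Theta_n$. One is tempted to replace this family by its colimit in $\Cat_n/\theta$, but for $n\geq2$ the $n$-categories obtained in this way are not stable under base change. We instead extend the family to a presheaf built out of \emph{cellular} maps $\tau\rt\theta$, and prove that such presheaves are stable under base change (Theorem \ref{thm:basechange}).

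For a large class of functors there is a more familiar target. Following \cite{GH1}, call a functor of $(d+1)$-categories \emph{locally $d$-cocartesian} if its base change along every cell $D_k\rt B$ is a $d$-cocartesian fibration. Let $\LCat_d$ be the $\Theta_{d+1}$-category whose objects over $\theta$ are the functors $\theta\rt\bCat_d$, and whose morphisms are the lax natural transformations, that is, arbitrary functors over $\theta$ between unstraightenings.

\begin{introtheorem}[Theorem \ref{thm:local}]\label{B}
Let $0\leq d\leq\omega$. For each $(d+1)$-category $B$ there is a natural equivalence
$$
\St\colon\mathrm{LocCocart}_d(B)\ \simeq\ \Lax\big(B,\LCat_d\big)\colon\Un,
$$
where the left hand side is the full subcategory of $\Cat_{d+1}/B$ on the locally $d$-cocartesian fibrations. A fibration is $d$-cocartesian if and only if all comparison morphisms of its straightening are invertible, in which case the straightening is the usual functor $B\rt\bCat_d$.
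\end{introtheorem}

Theorem \ref{B} does not reprove the cocartesian case. It takes that case as input, together with the exponentiability of cocartesian fibrations \cite{Lou,GH2}. Its target $\LCat_d$ is not virtual, and neither is the double category of correspondences in Blom's theorem. One may therefore expect that a better construction would remove the word `virtual' from Theorem \ref{A}. This is impossible:

\begin{introtheorem}[Theorem \ref{thm:nogo}]\label{C}
Let $2\leq n\leq\omega$. There is no $\Theta_n$-category $\bX$ admitting an equivalence $\Cat_n/B\simeq\Lax(B,\bX)$ natural in $B$.
\end{introtheorem}

The obstruction is a failure of the interchange law for correspondences. It also shows that the classification of exponentiable functors by Ayala and Francis \cite{AF} has no direct analogue for finite $n\geq 2$ (Corollary \ref{cor:exp}).

\begin{nwarning}
Naturality in $B$ always refers to the $1$-category $\Cat_n$. The cocartesian equivalence of \cite[Theorem C]{Nui} is also functorial in higher morphisms. As is pointed out there, base change does not make slices depend $2$-functorially on the base, so this aspect does not carry over to Theorem \ref{A}.
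\end{nwarning}

\medskip

The closest earlier result to Theorem \ref{A} is its case $n=1$, due to Blom \cite[Theorem A]{Blo}. Heine \cite{Hei} gave another proof, and Blom discusses a related statement of Kositsyn. The question of extending the theorem to $n$-categories and $\omega$-categories is raised in \cite[Section 1]{Blo}, along with the idea of replacing $\Delta$ by $\Theta_n$. Joint work with Loubaton and Ruit on this question is announced there; we are not aware that it has appeared. Our definition of normal lax functors is the direct extension of Blom's. The use of cellular maps in $\Delta$ to encode sequences of bimodules is taken from Haugseng \cite{Hau17}, and the use of virtual double categories for bimodules from Cruttwell and Shulman \cite{CS}.

Versions of Theorem \ref{B} are known for fibrations of $1$-categories \cite{LurG,Blo} and of $2$-categories, by Ayala--Mazel-Gee--Rozenblyum \cite{AMR} and Abell\'an \cite{Abe}. These are phrased using two-dimensional notions of (op)lax functor, which we do not compare with ours. Locally cocartesian fibrations in all dimensions are studied by Gepner and Heine \cite{GH1,GH2}, who prove that such a fibration is cocartesian if and only if it is exponentiable. To our knowledge, they had not been straightened beyond dimension two. Other forms of higher straightening appear in \cite{MRR,AGH,Jur}.

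\subsection*{Outline}
\emph{Section} \ref{sec:recollections} recalls $\Theta_n$ and introduces cellular maps. \emph{Section} \ref{sec:cellular} proves the base change theorem, which is used in \emph{Section} \ref{sec:corr} to construct $\Corr_n$. In \emph{Section} \ref{sec:straightening} we deduce Theorems \ref{A} and \ref{B} from a common criterion. \emph{Section} \ref{sec:interchange} proves Theorem \ref{C}.

\subsection*{Conventions and notation}
A category is an $(\infty,1)$-category, $\cS$ is the category of spaces and $\CAT$ is the category of large categories. Presheaves take values in $\cS$. We fix $1\leq n\leq\omega$, abbreviate $\Theta=\Theta_n$ and set $\omega\pm1=\omega$. For a presheaf $B$ we identify $\PSh(\Theta)/B$ with $\PSh(\Theta/B)$. Thus for $X\rt B$ and $f\colon\tau\rt B$ with $\tau\in\Theta$, we write $X(f)=\Map_{/B}(\tau,X)$. We freely use \emph{descent}: base change preserves colimits of presheaves, and $B\mapsto\PSh(\Theta)/B$ sends colimits to limits.

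\section{Recollections on higher categories}\label{sec:recollections}
We model $n$-categories by complete Segal presheaves on $\Theta$, following Rezk \cite{Rez}; for $n=\omega$ see \cite[Chapter 2]{Lou}. For finite $n$ this is equivalent to the iterated Segal space model used in \cite{Nui}, by \cite{BSP,Hau18}.

\subsection{Globular sums}
We use the inductive description of $\Theta_n$ from \cite{Ber}. The category $\Theta_0$ has a single object $[0]$. An object of $\Theta_n$ has the form $\theta=[m](\theta_1,\dots,\theta_m)$ with $\theta_i\in\Theta_{n-1}$. It is the strict $n$-category with objects $0,\dots,m$ and mapping objects $\theta(i,j)=\theta_{i+1}\times\dots\times\theta_j$ for $i\leq j$. A map
\begin{equation}\label{eq:map}
f\colon[l](\tau_1,\dots,\tau_l)\rt[m](\theta_1,\dots,\theta_m)
\end{equation}
consists of a map $\alpha\colon[l]\rt[m]$ in $\Delta$ and maps $\tau_i\rt\theta_j$ for all $\alpha(i-1)<j\leq\alpha(i)$. The category $\Theta_\omega$ is the union of the $\Theta_k$. We identify $[m]$ with $[m]([0],\dots,[0])$, and put $\Sigma\theta=[1](\theta)$ and $D_k=\Sigma^k[0]$.

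For $k\leq n$, the inclusion $\Theta_k\subseteq\Theta_n$ has a left adjoint that discards everything above dimension $k$. Left Kan extension $\PSh(\Theta_k)\rt\PSh(\Theta_n)$ is restriction along this left adjoint, so it preserves limits and colimits. We use it to view simplicial spaces as presheaves on $\Theta$.

\begin{definition}
The following notions are defined by induction on the dimension. The map \eqref{eq:map} is \emph{inert} if $\alpha$ is the inclusion of an interval and all maps $\tau_i\rt\theta_j$ are inert. It is \emph{cellular} if the image of $\alpha$ is an interval and all maps $\tau_i\rt\theta_j$ are cellular.
\end{definition}

For $n=1$, cellular maps are the idle maps of \cite{Blo}.

\begin{notation}
We write $\el(\theta)$ for the poset of inert maps $e\colon D_k\rt\theta$, and also denote the domain of such a map by $e$. The \emph{spine} $\Sp\theta\subseteq\theta$ is the union of these subpresheaves. A map $\tau\rt\Sp\theta$ factors through a least $e$, so that $\Sp\theta\simeq\colim_{e\in\el(\theta)}e$. By descent, a presheaf over $\Sp\theta$ is the same as a compatible family of presheaves over the globes $e\in\el(\theta)$.
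\end{notation}

\begin{lemma}\label{lem:cellular}
Cellular maps have the following properties.
\begin{enumerate}
\item They are closed under composition and include the inert maps.
\item Every map to a globe is cellular. Hence so is every map $\tau\rt\Sp\theta\subseteq\theta$.
\item A cellular map $\tau\rt\theta$ sends $\Sp\tau$ into $\Sp\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertions (1) and (2) follow by induction from the definition. For (3), it suffices by (1) to show that a cellular map $D_k\rt\theta$ factors through some $e\in\el(\theta)$. Either it factors through a vertex, or it is given by a cellular map $D_{k-1}\rt\theta_j$. By induction the latter factors through some $e'\in\el(\theta_j)$, and we take $e=\Sigma e'$.
\end{proof}

\begin{construction}[\cite{Rez}]\label{con:wreath}
For $Z_1,\dots,Z_m\in\PSh(\Theta_{n-1})$, let $[m](Z_\bullet)$ be the presheaf
$$
[l](\tau_1,\dots,\tau_l)\longmapsto\coprod_{\alpha\colon[l]\to[m]}\ \prod_{i=1}^l\ \prod_{\alpha(i-1)<j\leq\alpha(i)}Z_j(\tau_i).
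$$
It comes with a map to $[m]$, and for representable $Z_j$ it is the object of $\Theta$ of the same name. We put $\Sigma Z=[1](Z)$. Each $Z_j$ occurs at most once in each summand, and the formula shows:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The construction preserves weakly contractible colimits in each variable separately, and fiber products in all variables simultaneously.
\item\label{W2} If $Z_j=\emptyset$, then $[m](Z_\bullet)=[j-1](Z_1,\dots,Z_{j-1})\amalg[m-j](Z_{j+1},\dots,Z_m)$.
\item\label{W3} For $\beta\colon[r]\rt[m]$ we have $[r]\times_{[m]}[m](Z_\bullet)=[r](Z'_\bullet)$, where $Z'_i=\prod_{\beta(i-1)<j\leq\beta(i)}Z_j$.
\end{enumerate}
Any colimit can be made weakly contractible by adding an initial vertex with value $\emptyset$ to the diagram. In this way \ref{W1} and \ref{W2} reduce many questions to representable $Z_j$. Note also that $\Sp\theta$ is the wedge $\Sigma\Sp\theta_1\vee\dots\vee\Sigma\Sp\theta_m$, glued end to end.
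\end{construction}

\subsection{Complete Segal presheaves}
Let $J$ be the nerve of the free isomorphism. An \emph{$n$-category} is a presheaf on $\Theta$ that is local with respect to the maps
\begin{equation}\label{eq:generators}
\Sp\theta\rt\theta\quad(\theta\in\Theta)\qquad\text{and}\qquad\Sigma^kJ\rt D_k\quad(0\leq k<n).
\end{equation}
We write $\Cat_n\subseteq\PSh(\Theta)$ for the full subcategory of $n$-categories; it contains $\Theta$. A \emph{local equivalence} is a map inverted by the localization $L\colon\PSh(\Theta)\rt\Cat_n$.

\begin{lemma}\label{lem:wedge}
If $Z'_i\rt Z_i$ are local equivalences in $\PSh(\Theta_{n-1})$, then the map $\Sigma Z'_1\vee\dots\vee\Sigma Z'_m\rt[m](Z_\bullet)$ is a local equivalence.
\end{lemma}
\begin{proof}
As a functor to presheaves under $\{0,1\}$, the suspension $\Sigma$ preserves colimits. It also preserves the maps \eqref{eq:generators}, and hence local equivalences. We may therefore assume that $Z'_i=Z_i$. Both sides satisfy \ref{W2} and preserve weakly contractible colimits in each variable, so we may further assume that each $Z_i=\theta_i$ is representable. Now apply two-out-of-three to $\Sp\theta\rt\bigvee\Sigma\theta_i\rt\theta$.
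\end{proof}

The next lemma is a special case of Loubaton's theorem that base change along a discrete Conduch\'e functor preserves colimits \cite[Chapter 2]{Lou}. We give a direct proof.

\begin{lemma}\label{lem:spine}
For every map $f\colon\tau\rt\theta$ in $\Theta$ and every $e\in\el(\theta)$, the map $\Sp\tau\times_\theta e\rt\tau\times_\theta e$ is a local equivalence.
\end{lemma}
\begin{proof}
Write $f$ as in \eqref{eq:map}. We induct on the dimension of $e$, for all $n$ at once. The image of $e$ in $[m]$ is a vertex or an edge $\{j-1,j\}$. If its preimage under $\alpha$ is empty, both sides are empty. Otherwise the preimage is an interval $\{a,\dots,b\}$.

If $e$ is a vertex, the map is the spine inclusion of $[b-a](\tau_{a+1},\dots,\tau_b)$. If $e=\Sigma e'$ with $e'\in\el(\theta_j)$, then by \ref{W1} and \ref{W3} the map is
$$
\Sigma Z'_{a+1}\vee\dots\vee\Sigma Z'_b\rt[b-a](Z_{a+1},\dots,Z_b).
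$$
Here $Z'_i\rt Z_i$ is $\Sp\tau_i\times_{\theta_j}e'\rt\tau_i\times_{\theta_j}e'$ if $\alpha(i-1)<\alpha(i)$, and $\Sp\tau_i\rt\tau_i$ otherwise. We conclude by the inductive hypothesis and Lemma \ref{lem:wedge}.
\end{proof}

\begin{definition}\label{def:cellsegal}
A map $X\rt Y$ in $\PSh(\Theta)/\theta$ is a \emph{cellular equivalence} if $X(f)\rt Y(f)$ is an equivalence for all cellular $f\colon\tau\rt\theta$. An object $X\in\PSh(\Theta)/\theta$ is \emph{cellularly Segal} if:
\begin{enumerate}[label=(\alph*)]
\item\label{Sa} $e^*X$ is an $n$-category for each $e\in\el(\theta)$.
\item\label{Sb} $X(f)\rt\Map_{/\theta}(\Sp\tau,X)$ is an equivalence for each cellular $f\colon\tau\rt\theta$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:cellequiv}
The following facts are consequences of Lemma \ref{lem:cellular}. Both notions are stable under base change along cellular maps. A cellular equivalence is an equivalence over $\Sp\theta$, and the converse holds for maps between cellularly Segal objects. Being cellularly Segal is invariant under cellular equivalence. Over a globe, the cellular equivalences are the equivalences and the cellularly Segal objects are the $n$-categories.
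\end{remark}

\begin{lemma}\label{lem:recognition}
Let $E\rt B$ be a map of presheaves, where $B$ is an $n$-category. Then $E$ is an $n$-category if and only if $\sigma^*E$ is cellularly Segal for all $\sigma\colon\theta\rt B$ with $\theta\in\Theta$.
\end{lemma}
\begin{proof}
If $E$ is an $n$-category, so is each $\sigma^*E$, and $n$-categories over $\theta$ are cellularly Segal. For the converse, let $S\rt T$ be one of the maps \eqref{eq:generators}. Since $B$ is local, it suffices to show that $\Map_{/T}(T,\sigma^*E)\rt\Map_{/T}(S,\sigma^*E)$ is an equivalence for each $\sigma\colon T\rt B$. For a spine inclusion this is \ref{Sb} with $f=\id$. For the other maps $T$ is a globe, and it follows from \ref{Sa}.
\end{proof}

\section{Cellular presheaves}\label{sec:cellular}
This section contains the combinatorial part of the argument. It concerns the presheaves that can be assembled from cellular maps.

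\begin{definition}\label{def:cellpsh}
Let $j\colon\cK_\theta\hookrightarrow\Theta/\theta$ be the full subcategory on the cellular maps. The left Kan extension $j_!\colon\PSh(\cK_\theta)\rt\PSh(\Theta)/\theta$ is fully faithful. We write $\cC(\theta)$ for its essential image, and call its objects \emph{cellular presheaves} over $\theta$.
\end{definition}

Thus $\cC(\theta)$ is closed under colimits, and each of its objects is a colimit of cellular maps $\tau\rt\theta$. In particular, composition with a cellular map $\theta'\rt\theta$ sends $\cC(\theta')$ into $\cC(\theta)$. The functor $R=j_!j^*$ is right adjoint to the inclusion of $\cC(\theta)$, and the counit $RY\rt Y$ is a cellular equivalence. For $X\in\cC(\theta)$, the functor $\Map_{/\theta}(X,-)$ inverts cellular equivalences.

\begin{theorem}\label{thm:basechange}
For every map $\varphi\colon\theta'\rt\theta$ in $\Theta$, the base change functor $\varphi^*$ sends $\cC(\theta)$ into $\cC(\theta')$.
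\end{theorem}

Since $\varphi^*$ preserves colimits, this amounts to showing that $\theta'\times_\theta\tau\in\cC(\theta')$ for each cellular map $\tau\rt\theta$. We start with the simplicial case.

\begin{lemma}\label{lem:simplicial}
Theorem \ref{thm:basechange} holds for $n=1$.
\end{lemma}
\begin{proof}
The maps $\varphi$ for which the assertion holds are closed under composition, so we may assume that $\varphi\colon[m']\rt[m]$ is a coface or a codegeneracy. Let $\alpha\colon[l]\rt[m]$ be cellular. The pullback $Q=[m']\times_{[m]}[l]$ is the nerve of a poset, and its image in $[m']$ is $I=\varphi^{-1}(\mathrm{im}\,\alpha)$, which is an interval or empty.

Suppose that $\varphi$ is a coface, or a codegeneracy identifying $i$ and $i+1$ with $\alpha^{-1}(i)=\emptyset$. Then $Q$ is empty or a simplex with image $I$, and hence cellular.

In the remaining case $\varphi$ identifies $i$ and $i+1$, and $\alpha^{-1}(i)=\{u,\dots,v\}$ is nonempty. Then $Q$ is the join
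$$
Q=\{0,\dots,u-1\}\star\big(\{i,i+1\}\times\{u,\dots,v\}\big)\star\{v+1,\dots,l\}.
$$
Its maximal simplices are $S_u,\dots,S_v$, where $S_t$ consists of the two outer parts and the chain $(i,u),\dots,(i,t),(i+1,t),\dots,(i+1,v)$. For $t>u$ we have
$$
S_t\cap(S_u\cup\dots\cup S_{t-1})=S_t\cap S_{t-1}.
$$
Hence $Q$ is an iterated pushout of the simplices $S_t$ along the inclusions of the simplices $S_t\cap S_{t-1}$. Each of these has image $I$ in $[m']$, so that $Q$ is cellular.
\end{proof}

\begin{lemma}\label{lem:wreathcell}
If $A_i\in\Theta_{n-1}$ and $Z_i\in\cC(A_i)$ for $1\leq i\leq r$, then $[r](Z_\bullet)$ is a cellular presheaf over $[r](A_\bullet)$.
\end{lemma}
\begin{proof}
By \ref{W1}, we may assume that each $Z_i\rt A_i$ is a cellular map in $\Theta_{n-1}$ or has empty domain. By \ref{W2}, the map $[r](Z_\bullet)\rt[r](A_\bullet)$ is then a coproduct of cellular maps.
\end{proof}

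\begin{proof}[Proof of Theorem \ref{thm:basechange}]
Any three objects $\theta'$, $\theta$, $\tau$ of $\Theta_\omega$ lie in some $\Theta_k$, and $\PSh(\Theta_k)\rt\PSh(\Theta_\omega)$ preserves limits, colimits and cellular maps. It therefore suffices to treat finite $n$. We use induction, starting with the trivial case $n=0$.

The inductive hypothesis implies that for $A\in\Theta_{n-1}$, the subcategory $\cC(A)$ is closed under finite products in $\PSh(\Theta_{n-1})/A$. Indeed, it contains the terminal object. To see that it contains $X\times_AY$, we may assume that $X$ is a cellular map $g\colon\rho\rt A$. Then $X\times_AY$ is the composite of $g^*Y\in\cC(\rho)$ with $g$.

Now let $\theta'=[m'](A_\bullet)$, $\theta=[m](B_\bullet)$ and $\tau=[l](C_\bullet)$, and let $\tau\rt\theta$ be cellular, with underlying map $\alpha\colon[l]\rt[m]$. The presheaf $P=\theta'\times_\theta\tau$ maps to $Q=[m']\times_{[m]}[l]$. By Lemma \ref{lem:simplicial}, $Q$ is a colimit of simplices
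$$
(\beta,\gamma)\colon[r]\rt[m']\times_{[m]}[l]
$$
with $\beta$ cellular. By descent, it suffices to show that $[r]\times_QP\in\cC(\theta')$ for each such simplex.

Put $A'_i=A_{\beta(i)}$ if $\beta(i)=\beta(i-1)+1$, and $A'_i=[0]$ if $\beta(i)=\beta(i-1)$. By \ref{W3}, $[r]\times_{[m']}\theta'=[r](A'_\bullet)$, and this maps to $\theta'$ by a cellular map. By \ref{W1} and \ref{W3}, we have $[r]\times_QP=[r](Z_\bullet)$ with
$$
Z_i=A'_i\times_{\prod_bB_b}\prod_cC_c,\qquad\gamma(i-1)<c\leq\gamma(i),\quad\alpha\gamma(i-1)<b\leq\alpha\gamma(i).
$$
Since $\tau\rt\theta$ is cellular, each $b$ in this range is covered by exactly one edge $c(b)$, the map $C_{c(b)}\rt B_b$ is cellular, and $\alpha$ collapses all other edges $c$. Hence $Z_i$ is the product over $A'_i$ of the objects
$$
A'_i\times_{B_b}C_{c(b)}\qquad\text{and}\qquad A'_i\times C_c\quad\text{for $c$ collapsed}.
$$
These are base changes of the cellular maps $C_{c(b)}\rt B_b$ and $C_c\rt[0]$. By the inductive hypothesis they lie in $\cC(A'_i)$, and so does their product $Z_i$. Lemma \ref{lem:wreathcell} shows that $[r](Z_\bullet)$ is cellular over $[r](A'_\bullet)$, and therefore over $\theta'$.
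\end{proof}

\section{Correspondences of higher categories}\label{sec:corr}
In this section we define virtual $\Theta$-categories and normal lax functors, and we construct the target $\Corr_n$ of Theorem \ref{A}.

\subsection{Virtual \texorpdfstring{$\Theta$}{Theta}-categories}
Let $\bX\rt\Theta^{\op}$ be a functor between possibly large categories. A morphism from $x\in\bX_\theta$ to $y\in\bX_\tau$ lies over a map $\varphi\colon\tau\rt\theta$ in $\Theta$. We write $\Map_\varphi(x,y)$ for the space of such morphisms, and $x\rt\varphi^*x$ for a cocartesian one.

\begin{definition}\label{def:virtual}
We call $\bX$ a (unital) \emph{virtual $\Theta$-category} if:
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} All cellular maps admit cocartesian lifts.
\item\label{V2} For each $\theta$, the functor $\bX_\theta\rt\lim_{e\in\el(\theta)^{\op}}\bX_e$ is an equivalence.
\item\label{V3} For $x\in\bX_\theta$, $y\in\bX_\tau$ and $\varphi\colon\tau\rt\theta$, the map
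$$
\Map_\varphi(x,y)\rt\lim_{e\in\el(\tau)^{\op}}\Map_{\varphi e}(x,e^*y)
$$
is an equivalence.
\end{enumerate}
The fiber $\bX_{D_k}$ is its \emph{category of $k$-cells}. A \emph{$\Theta$-category} is a cocartesian fibration over $\Theta^{\op}$ satisfying \ref{V2}; conditions \ref{V1} and \ref{V3} are then automatic.
\end{definition}

Imposing \ref{V1} only for inert maps gives the weak Segal fibrations of Chu and Haugseng \cite{CH}, which for $n=1$ are virtual double categories. The $\Theta$-categories are a homotopy coherent form of Batanin's monoidal globular categories \cite{Bat}.

\begin{definition}\label{def:lax}
Let $\bX\rt\Theta^{\op}$ satisfy \ref{V1} and let $B$ be an $n$-category. Write
$$
\Sect(B,\bX)=\Fun_{/\Theta^{\op}}\big((\Theta/B)^{\op},\bX\big).
$$
An object $F$ of this category has values $F_\sigma\in\bX_\theta$ for $\sigma\colon\theta\rt B$, and structure morphisms $F_\sigma\rt F_{\sigma\varphi}$ over each $\varphi\colon\tau\rt\theta$. We call $F$ a \emph{normal lax functor} if these are cocartesian for all cellular $\varphi$, and a \emph{strong functor} if they are cocartesian for all $\varphi$. We denote the corresponding full subcategories by
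$$
\Str(B,\bX)\subseteq\Lax(B,\bX)\subseteq\Sect(B,\bX).
$$
They depend functorially on $B$ by restriction.
\end{definition}

\begin{remark}
Let $F$ be a normal lax functor to a virtual $\Theta$-category. The condition for inert maps says that $F_\sigma$ is the pasting diagram formed by the values of $F$ on the cells of $\sigma$. The condition for the maps $D_{k+1}\rt D_k$ says that $F$ preserves identities. If $\varphi\colon D_k\rt\theta$ selects the total composite of $\theta$, then $F_\sigma\rt F_{\sigma\varphi}$ is the comparison morphism from the introduction.
\end{remark}

\subsection{The virtual \texorpdfstring{$\Theta$}{Theta}-category of correspondences}
All of our examples will be full subcategories of a single cocartesian fibration.

\begin{construction}\label{con:P}
The target projection $\Ar(\Theta)\rt\Theta$ is a cocartesian fibration with fibers $\Theta/\theta$. By \cite[Corollary 3.2.2.12]{HTT}, there is a cocartesian fibration $\bP\rt\Theta^{\op}$ with the universal property
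$$
\Fun_{/\Theta^{\op}}(I,\bP)\simeq\Fun\big(I\times_{\Theta^{\op}}\Ar(\Theta)^{\op},\cS\big).
$$
Its fiber over $\theta$ is $\PSh(\Theta)/\theta$ and its cocartesian transport is base change, so that $\Map_\varphi(X,Y)=\Map_{/\tau}(\varphi^*X,Y)$.

Call a replete full subcategory of $\bP$ \emph{stable} if its objects are closed under base change along all maps in $\Theta$. It is then a cocartesian fibration, with cocartesian arrows as in $\bP$. By Theorem \ref{thm:basechange}, the cellular presheaves span a stable subcategory $\bP^{\mathrm{cell}}\subseteq\bP$.
\end{construction}

\begin{definition}
A \emph{correspondence} over $\theta$ is a cellular presheaf over $\theta$ that is cellularly Segal. We write $\Corr_n\subseteq\bP^{\mathrm{cell}}$ for the full subcategory of correspondences.
\end{definition}

\begin{proposition}\label{prop:corr}
The functor $\Corr_n\rt\Theta^{\op}$ is a virtual $\Theta$-category, and its category of $k$-cells is $\Cat_n/D_k$.
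\end{proposition}
\begin{proof}
Every presheaf over a globe is cellular, so the second assertion follows from Remark \ref{rem:cellequiv}. The same remark and Theorem \ref{thm:basechange} show that correspondences are stable under base change along cellular maps. This gives \ref{V1}, with cocartesian lifts as in $\bP$.

For \ref{V2}, identify $\cC(\theta)$ with $\PSh(\cK_\theta)$. By Lemma \ref{lem:cellular} there is a full inclusion $h\colon\Theta/\Sp\theta\hookrightarrow\cK_\theta$. The restriction functor
$$
h^*\colon\cC(\theta)\rt\PSh(\Theta)/\Sp\theta\simeq\lim_e\PSh(\Theta)/e
$$
has a fully faithful right adjoint $h_*$. Its value at a cellular map $f\colon\tau\rt\theta$ is
$$
(h_*Y)(f)=\Map_{/\Sp\theta}(\tau\times_\theta\Sp\theta,Y)\simeq\lim_e\Map_{/e}(\tau\times_\theta e,e^*Y).
$$
Suppose that each $e^*Y$ is an $n$-category. By Lemma \ref{lem:spine}, we may replace $\tau$ by $\Sp\tau$ in this limit. Since $f$ sends $\Sp\tau$ into $\Sp\theta$, we obtain
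$$
(h_*Y)(f)\simeq\Map_{/\Sp\theta}(\Sp\tau,Y).
$$
Consequently, if $X\in\cC(\theta)$ satisfies condition \ref{Sa} of Definition \ref{def:cellsegal}, then the unit $X\rt h_*h^*X$ is given at $f$ by the map in condition \ref{Sb}. The correspondences are therefore exactly the objects $h_*Y$ with $Y\in\lim_e\Cat_n/e$. This proves \ref{V2}.

Finally, let $X$ and $Y$ be correspondences over $\theta$ and $\tau$, and let $\varphi\colon\tau\rt\theta$. By Theorem \ref{thm:basechange} we have $\varphi^*X\in\cC(\tau)$, and we have just seen that $Y\simeq h_*h^*Y$ in $\cC(\tau)$. Hence
$$
\Map_{/\tau}(\varphi^*X,Y)\simeq\Map_{/\Sp\tau}(h^*\varphi^*X,h^*Y)\simeq\lim_{e\in\el(\tau)^{\op}}\Map_{/e}\big((\varphi e)^*X,e^*Y\big),
$$
which is \ref{V3}.
\end{proof}

\begin{remark}
The morphisms of $\Corr_n$ can be described in terms of cells alone. Let $X$ be the correspondence given by a family $(X_e)_{e\in\el(\theta)}$, let $\varphi\colon D_k\rt\theta$ and let $Y\in\Cat_n/D_k$. Since $X$ is a cellular presheaf, a point of $\Map_\varphi(X,Y)$ is a family of maps
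$$
\Map_{/\theta}(\Sp\tau,X)\rt\Map_{/D_k}(D_k\times_\theta\tau,Y),
$$
natural in $\tau\in\cK_\theta$. The left hand side is a space of composable cells of the $X_e$. Such a family is thus a higher-dimensional version of a balanced multilinear map of bimodules. There is a universal one, with target $L(\varphi^*X)$. What fails for $n\geq2$ is that these universal morphisms compose; see Section \ref{sec:interchange}.
\end{remark}

\section{Straightening and unstraightening}\label{sec:straightening}
We now prove Theorems \ref{A} and \ref{B}. The unstraightening functor is the same in both cases, so we first give a general criterion for it to be an equivalence.

\subsection{Unstraightening of normal lax functors}
Fix an $n$-category $B$.

\begin{construction}\label{con:un}
Since $\Theta/B\rt\Theta$ is a right fibration, we have $\Theta/B\times_\Theta\Ar(\Theta)\simeq\Ar(\Theta/B)$. Construction \ref{con:P} then gives an equivalence
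$$
\Sect(B,\bP)\simeq\PSh\big(\Ar(\Theta/B)\big),
$$
natural in $B$. The inclusion $i\colon\Theta/B\rt\Ar(\Theta/B)$ of the identity arrows is left adjoint to the source projection $s$. Restriction along these functors gives an adjoint pair
$$
\Un=i^*\colon\Sect(B,\bP)\rightleftarrows\PSh(\Theta)/B\colon s^*
$$
with $\Un$ the left adjoint. Both functors are natural in $B$. Explicitly,
$$
\Un(F)(\sigma)=F_\sigma(\id)\qquad\text{and}\qquad(s^*E)_\sigma=\sigma^*E.
$$
The counit is an equivalence. The unit $F_\sigma\rt\sigma^*\Un(F)$ is given at $f\colon\tau\rt\theta$ by the structure map
$$
F_\sigma(f)=(f^*F_\sigma)(\id)\rt F_{\sigma f}(\id).
$$
In particular, it is a cellular equivalence if $F$ is a normal lax functor, and an equivalence if $F$ is strong.
\end{construction}

For a stable subcategory $\bA\subseteq\bP$, let $\bA(B)\subseteq\PSh(\Theta)/B$ be the full subcategory of those $E$ such that $\sigma^*E\in\bA_\theta$ for all $\sigma\colon\theta\rt B$.

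\begin{proposition}\label{prop:criterion}
Let $\bA\subseteq\bA'$ be stable subcategories of $\bP$ such that for all $\theta$:
\begin{enumerate}
\item Each object of $\bA'_\theta$ receives a cellular equivalence from an object of $\bA_\theta$.
\item For $X\in\bA_\theta$, the functor $\Map_{/\theta}(X,-)$ inverts cellular equivalences in $\bA'_\theta$.
\end{enumerate}
Then $\Un$ restricts to an equivalence
$$
\big\{F\in\Lax(B,\bA):\Un(F)\in\bA'(B)\big\}\xrightarrow{\ \sim\ }\bA'(B).
$$
Its inverse $\St$ comes with natural cellular equivalences $\St(E)_\sigma\rt\sigma^*E$.
\end{proposition}
\begin{proof}
By (2) and the Yoneda lemma, every cellular equivalence in $\bA_\theta$ is an equivalence. For $Y\in\bA'_\tau$, choose a cellular equivalence $GY\rt Y$ as in (1). If $X\in\bA_\theta$ and $\varphi\colon\tau\rt\theta$, then $\varphi^*X\in\bA_\tau$, so that $\Map_\varphi(X,GY)\simeq\Map_\varphi(X,Y)$ by (2). The objects $GY$ therefore assemble into a right adjoint $G\colon\bA'\rt\bA$ to the inclusion. Its counit lies in the fibers, so this is an adjunction relative to $\Theta^{\op}$, and it induces an adjunction on sections.

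For $E\in\bA'(B)$, put $\St(E)=G\circ s^*E$. For all $F\in\Sect(B,\bA)$ we have
\begin{equation}\label{eq:adjunction}
\Map\big(F,\St(E)\big)\simeq\Map(F,s^*E)\simeq\Map\big(\Un(F),E\big).
\end{equation}
The map $\Un\,\St(E)\rt E$ is an equivalence, because $\St(E)_\sigma\rt\sigma^*E$ is a cellular equivalence and identities are cellular.

Next, $\St(E)$ is a normal lax functor. Indeed, for cellular $f$ the structure map $f^*\St(E)_\sigma\rt\St(E)_{\sigma f}$ commutes with the cellular equivalences from its domain and codomain to $(\sigma f)^*E$. It is thus a cellular equivalence between objects of $\bA$, and hence an equivalence. By \eqref{eq:adjunction}, $\St$ is right adjoint to the functor in the statement, with invertible counit.

Finally, let $F$ be a normal lax functor with $E=\Un(F)\in\bA'(B)$. The unit $F_\sigma\rt\St(E)_\sigma$ commutes with the maps to $\sigma^*E$. These are cellular equivalences, the first by Construction \ref{con:un}. So the unit is an equivalence as well.
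\end{proof}

\subsection{Straightening arbitrary functors}

\begin{theorem}\label{thm:all}
Unstraightening restricts to an equivalence
$$
\Un\colon\Lax(B,\Corr_n)\xrightarrow{\ \sim\ }\Cat_n/B
$$
of functors $\Cat_n^{\op}\rt\CAT$. The space of all equivalences between these two functors is contractible.
\end{theorem}
\begin{proof}
The pair $\bP^{\mathrm{cell}}\subseteq\bP$ satisfies the hypotheses of Proposition \ref{prop:criterion}, by Theorem \ref{thm:basechange} and the discussion following Definition \ref{def:cellpsh}. We obtain a natural equivalence
$$
\Un\colon\Lax(B,\bP^{\mathrm{cell}})\xrightarrow{\ \sim\ }\PSh(\Theta)/B.
$$
The category $\Lax(B,\Corr_n)$ is the full subcategory of the domain on those $F$ for which all $F_\sigma$ are cellularly Segal. Since $F_\sigma\rt\sigma^*\Un(F)$ is a cellular equivalence, this holds if and only if all $\sigma^*\Un(F)$ are cellularly Segal. By Lemma \ref{lem:recognition}, this means that $\Un(F)$ is an $n$-category.

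For uniqueness, we have to show that the functor $B\mapsto\Cat_n/B$ has a contractible space of automorphisms. These are the automorphisms of the cartesian fibration $\mathrm{cod}\colon\Ar(\Cat_n)\rt\Cat_n$. An endofunctor $\Phi$ of $\Ar(\Cat_n)$ over $\Cat_n$ is the same as a functor $\Psi\colon\Ar(\Cat_n)\rt\Cat_n$ with a map $\Psi\rt\mathrm{cod}$. The identity corresponds to $\mathrm{dom}\rt\mathrm{cod}$.

Let $\iota\colon\Cat_n\rt\Ar(\Cat_n)$ be the inclusion of the identity arrows. Let $\mathcal{E}$ be the category of those $\Phi$ that preserve the terminal objects of the fibers, meaning that $\Psi\iota\rt\mathrm{cod}\,\iota$ is an equivalence. Since $\iota$ is left adjoint to $\mathrm{dom}$, we have $\Map(\mathrm{dom},\Psi)\simeq\Map(\id,\Psi\iota)$, naturally in $\Psi$. For $\Phi\in\mathcal{E}$, the map $\Map(\mathrm{dom},\Psi)\rt\Map(\mathrm{dom},\mathrm{cod})$ is therefore an equivalence, and its fiber $\Map(\id,\Phi)$ is contractible. So the identity is initial in $\mathcal{E}$. Every automorphism $\Phi$ lies in $\mathcal{E}$, and composition with $\Phi$ is an automorphism of $\mathcal{E}$. Hence $\Phi$ is initial too, and the automorphisms form a contractible space.
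\end{proof}

\begin{remark}\label{rem:enriched}
Evaluation at $D_0$ identifies $\Lax(D_0,\Corr_n)$ with $\Cat_n$. Restriction along $B\rt D_0$ and the cartesian product then make $\Lax(B,\Corr_n)$ a module over $\Cat_n$. A natural equivalence preserves these two operations, so $\Un$ identifies this module structure with the usual tensoring $K\otimes E=K\times E$ of $\Cat_n/B$. The mapping $n$-categories of the slice are right adjoint to this tensoring. Theorem \ref{thm:all} is thus an equivalence of $(n+1)$-categories.
\end{remark}

\subsection{Straightening locally cocartesian fibrations}
The following conditions guarantee that a class of functors has a non-virtual target.

\begin{definition}\label{def:gluing}
A \emph{gluing class} $\cA$ consists of replete full subcategories $\cA(\theta)\subseteq\Cat_n/\theta$, for $\theta\in\Theta$, such that:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} They are stable under base change along all maps in $\Theta$.
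\item\label{G2} Each $X\in\cA(\theta)$ is the colimit in $\Cat_n$ of the $e^*X$, for $e\in\el(\theta)$. Equivalently, for all $Y\in\Cat_n/\theta$ the map
$$
\Map_{/\theta}(X,Y)\rt\lim_e\Map_{/e}(e^*X,e^*Y)
$$
is an equivalence.
\item\label{G3} Each object of $\lim_e\cA(e)$ is the restriction of an object of $\cA(\theta)$.
\end{enumerate}
We write $\cA^{\loc}(B)\subseteq\Cat_n/B$ for the full subcategory of those $E$ such that $\sigma^*E\in\cA(D_k)$ for all cells $\sigma\colon D_k\rt B$.
\end{definition}

By \ref{G1}, the categories $\cA(\theta)$ span a stable subcategory $\bA\subseteq\bP$. By \ref{G2} and \ref{G3}, it is a $\Theta$-category.

\begin{proposition}\label{prop:gluing}
For every gluing class, unstraightening restricts to a natural equivalence $\Lax(B,\bA)\simeq\cA^{\loc}(B)$. It identifies $\Str(B,\bA)$ with $\bA(B)$.
\end{proposition}
\begin{proof}
Let $\bA'\subseteq\bP$ be the stable subcategory with fibers $\cA^{\loc}(\theta)$. It contains $\bA$ by \ref{G1}, and $\bA'(B)=\cA^{\loc}(B)$ by Lemma \ref{lem:recognition}. We check the hypotheses of Proposition \ref{prop:criterion}. For $Y\in\cA^{\loc}(\theta)$, condition \ref{G3} provides $X\in\cA(\theta)$ with the same restriction to $\Sp\theta$. By \ref{G2}, this identification extends to a map $X\rt Y$, which is a cellular equivalence by Remark \ref{rem:cellequiv}. This gives (1). Hypothesis (2) follows from \ref{G2}, since cellular equivalences are equivalences over $\Sp\theta$.

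For the first assertion, it remains to see that $E=\Un(F)$ lies in $\cA^{\loc}(B)$ for every $F\in\Lax(B,\bA)$. The maps $F_\sigma\rt\sigma^*E$ are cellular equivalences whose domains are $n$-categories. So $E$ is an $n$-category by Lemma \ref{lem:recognition}. If $\sigma$ is a cell, then $F_\sigma\rt\sigma^*E$ is an equivalence, so that $\sigma^*E\in\cA(D_k)$.

If $F$ is strong, then $\sigma^*E\simeq F_\sigma\in\cA(\theta)$ for all $\sigma$. Conversely, if $E\in\bA(B)$, then $s^*E$ is a strong functor to $\bA$ with unstraightening $E$.
\end{proof}

\begin{example}
For $n=1$, the exponentiable functors over simplices form a gluing class, which contains all functors to $[0]$ and $[1]$ \cite{AF}. In this case Proposition \ref{prop:gluing} gives a version of Blom's theorem with a double category as target.
\end{example}

From now on, let $0\leq d\leq\omega$ and $n=d+1$. For finite $d$ we use the $d$-cocartesian fibrations of \cite[Section 5.2]{Nui}. These have cocartesian lifts of $1$-morphisms and induce $(d-1)$-cartesian fibrations on mapping objects, compatibly with composition; the induction starts with left and right fibrations. For $d=\omega$ we use the cocartesian fibrations of \cite{GH1}. The former are the instances of the latter between $(d+1)$-categories whose fibers are $d$-categories, see \cite[Section 1.7]{GH1} and \cite[Section 5.2]{Nui}. They are stable under base change, and we need two further results about them.

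\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{The space of $d$-cocartesian fibrations over $B$ is equivalent to $\Map(B,\bCat_d)$, naturally in $B\in\Cat_n$.} This is \cite[Theorem C]{Nui} for finite $d$. For $d=\omega$, see \cite[Section 1.8]{GH2} and \cite[Theorem 4.1.2.16]{Lou}.
\item\label{F2} \emph{If $E\rt B$ is a $d$-cocartesian fibration, then base change $\Cat_n/B\rt\Cat_n/E$ preserves colimits.} For $d=\omega$ this is proved in \cite{GH2} (see Section 1.8 there) and, in a marked form, in \cite[Chapter 3]{Lou}. The finite case follows, since $\Cat_n\subseteq\Cat_\omega$ is closed under limits and colimits.
\end{enumerate}

\begin{definition}
Let $\LCat_d\subseteq\bP$ be the full subcategory on the $d$-cocartesian fibrations $X\rt\theta$. Let $\mathrm{LocCocart}_d(B)\subseteq\Cat_n/B$ be the full subcategory on those functors whose base change along each cell $D_k\rt B$ is a $d$-cocartesian fibration.
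\end{definition}

\begin{remark}
By \ref{F1}, the objects of $\LCat_d$ over $\theta$ are the functors $\theta\rt\bCat_d$. Morphisms between them are not required to preserve cocartesian cells. Loubaton's lax Grothendieck construction \cite[Theorem 4.1.4.2]{Lou}, applied to the minimal marking on $\theta$, identifies these morphisms with lax natural transformations, naturally in $\theta$. This explains the notation, but is not used in the proof below.
\end{remark}

\begin{theorem}\label{thm:local}
The functor $\LCat_d\rt\Theta^{\op}$ is a $\Theta$-category, and unstraightening restricts to a natural equivalence
$$
\Un\colon\Lax\big(B,\LCat_d\big)\xrightarrow{\ \sim\ }\mathrm{LocCocart}_d(B).
$$
It identifies the strong functors with the $d$-cocartesian fibrations. The space of strong functors is $\Map(B,\bCat_d)$, and on this space $\Un$ is the equivalence of \ref{F1}.
\end{theorem}
\begin{proof}
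We claim that the $d$-cocartesian fibrations form a gluing class. Condition \ref{G1} is stability under base change. Condition \ref{G2} follows from \ref{F2}, since $\theta=\colim_ee$ in $\Cat_n$. Condition \ref{G3} follows from \ref{F1} and the Segal condition
$$
\Map(\theta,\bCat_d)\simeq\lim_e\Map(e,\bCat_d).
$$
Proposition \ref{prop:gluing} now gives the equivalence.

A strong functor is a compatible family of $d$-cocartesian fibrations over all $\sigma\colon\theta\rt B$. By \ref{F1}, the space of such families is
$$
\lim_{\sigma\colon\theta\to B}\Map(\theta,\bCat_d)\simeq\Map(B,\bCat_d).
$$
By the naturality in \ref{F1}, the family corresponding to a functor $B\rt\bCat_d$ is $s^*E$, where $E\rt B$ is the $d$-cocartesian fibration classified by that functor. Since $\Un(s^*E)\simeq E$, the remaining assertions follow.
\end{proof}

\begin{remark}
Theorem \ref{thm:local} refines Theorem \ref{thm:all}. For a locally $d$-cocartesian fibration $E$, the values of both straightenings at $\sigma$ map to $\sigma^*E$ by a cellular equivalence. The straightening into $\Corr_n$ is therefore obtained from the one into $\LCat_d$ by applying $R$. As in Remark \ref{rem:enriched}, the equivalence respects the tensoring over $\Cat_d$.

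For composable $1$-morphisms $f$ and $g$ in $B$, the comparison morphism is a functor over $[1]$ from the unstraightening of $g_!f_!$ to that of $(gf)_!$, and it is the identity on fibers. It encodes the familiar transformation $(gf)_!\rt g_!f_!$. The theorem provides such a comparison for pasting diagrams of every dimension.
\end{remark}

\section{The failure of interchange}\label{sec:interchange}
In this final section we show that the target in Theorem \ref{A} has to be virtual.

\begin{theorem}\label{thm:nogo}
Let $2\leq n\leq\omega$. There is no $\Theta$-category $\bX$ with an equivalence $\Cat_n/B\simeq\Lax(B,\bX)$ natural in $B$. In particular, $\Corr_n\rt\Theta^{\op}$ is not a cocartesian fibration.
\end{theorem}

We will see that such an $\bX$ would give rise to a gluing class containing every functor to a globe. The following example rules this out. Informally, it contains two $2$-cells that become composable only after whiskering.

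\begin{construction}\label{con:example}
Let $\theta=[2]([2],[0])$. It has objects $0,1,2$, with $\theta(0,1)=\theta(0,2)=\{0<1<2\}$ and $\theta(1,2)=\ast$. Let $\tau=[2]([1],[0])$, and let $\varphi\colon\tau\rt\theta$ be the inclusion that is bijective on objects and has image $\{0<2\}$ in $\theta(0,1)$.

We define a poset-enriched category $Y$ over $\theta$. Its fibers over $0$ and $2$ are single points $x$ and $z$. Its fiber over $1$ is the poset
$$
y_0\xleftarrow{\ u_0\ }w\xrightarrow{\ u_2\ }y_2.
$$
Each object of this fiber has a unique morphism to $z$, and
$$
Y(x,w)=\{1\},\quad Y(x,y_0)=\{0<1\},\quad Y(x,y_2)=\{1<2\},\quad Y(x,z)=\{0<1<2\}.
$$
Composition is given by the inclusions between these posets, and the functor to $\theta$ by their inclusions into $\{0<1<2\}$. Since $Y$ has no nontrivial invertible cells, its nerve is an $n$-category for all $n\geq2$.
\end{construction}

\begin{lemma}\label{lem:example}
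For $n\geq2$, no gluing class $\cA$ satisfies $\cA(D_k)=\Cat_n/D_k$ for all $k$.
\end{lemma}
\begin{proof}
Suppose that $\cA$ is such a class. By \ref{G3} there is an $X\in\cA(\theta)$ that agrees with $Y$ over $\Sp\theta$. By \ref{G2}, this identification extends to a functor $X\rt Y$ over $\theta$.

We first show that $X$ has a $2$-cell over the $2$-cell $0<2$ of $\theta(0,2)$. Since $X$ and $Y$ agree over each globe of $\theta$, the $n$-category $X$ contains $1$-cells $h\colon x\rt w$, $g_0\colon y_0\rt z$ and $g_2\colon y_2\rt z$, with $g_0u_0\simeq g_2u_2$. It also contains $2$-cells $a\Rightarrow u_0h$ over $0<1$ and $u_2h\Rightarrow b$ over $1<2$. Whiskering them with $g_0$ and $g_2$ and composing gives the desired $2$-cell
$$
g_0a\Longrightarrow g_0u_0h\simeq g_2u_2h\Longrightarrow g_2b.
$$
Hence $\varphi^*X$ has a $2$-cell over the non-identity $2$-cell of $\tau(0,2)$.

On the other hand, the mapping posets of $\varphi^*Y$ from $x$ to $w$, $y_0$, $y_2$ and $z$ are $\emptyset$, $\{0\}$, $\{2\}$ and $\{0<2\}$. Removing the non-identity $2$-cell from the last one leaves a sub-$2$-category $Y^\circ\subseteq\varphi^*Y$. It agrees with $\varphi^*Y$ over $\Sp\tau$, because no globe of $\tau$ contains both of the objects $0$ and $2$. Now $\varphi^*X\in\cA(\tau)$ by \ref{G1}, so \ref{G2} shows that $\varphi^*X\rt\varphi^*Y$ factors through $Y^\circ$. This is a contradiction, since $Y^\circ$ has no $2$-cell over the non-identity $2$-cell of $\tau(0,2)$.
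\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Suppose that $\bX$ and such an equivalence exist. Let $\cA(\theta)\subseteq\Cat_n/\theta$ correspond to $\Str(\theta,\bX)\subseteq\Lax(\theta,\bX)$. We show that this contradicts Lemma \ref{lem:example}. Strong functors are stable under restriction, which gives \ref{G1}.

The identity of $\theta$ is an initial object of $(\Theta/\theta)^{\op}$. This has two consequences. First, $\theta\mapsto\Str(\theta,\bX)$ is the functor classifying $\bX$, so that \ref{V2} gives
\begin{equation}\label{eq:strongsegal}
\Str(\theta,\bX)\simeq\lim_e\Str(e,\bX).
\end{equation}
This proves \ref{G3}. Second, the strong functors are the sections obtained by relative left Kan extension from the identity \cite[Section 4.3.2]{HTT}. Each section $H$ thus has a coreflection $H'\rt H$ into $\Str(\theta,\bX)$, given by $H'_f=f^*H_{\id}$.

If $H$ is a normal lax functor, then $H'_f\rt H_f$ is an equivalence for all cellular $f$. By Lemma \ref{lem:cellular}(2), every normal lax functor out of a globe is therefore strong, so that $\cA(D_k)=\Cat_n/D_k$. For general $\theta$, we find that $H'|_e\simeq H|_e$ for each $e\in\el(\theta)$. Using \eqref{eq:strongsegal}, we obtain for every strong functor $F$ that
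$$
\Map(F,H)\simeq\Map(F,H')\simeq\lim_e\Map(F|_e,H'|_e)\simeq\lim_e\Map(F|_e,H|_e).
$$
This is \ref{G2}, and we have reached a contradiction. The last assertion follows from Proposition \ref{prop:corr} and Theorem \ref{thm:all}.
\end{proof}

Recall that $E\rt B$ is \emph{exponentiable} if base change $\Cat_n/B\rt\Cat_n/E$ preserves colimits. For $n=1$, Ayala and Francis \cite{AF} show that exponentiable functors are classified by maps into a large Segal space.

\begin{corollary}\label{cor:exp}
Let $2\leq n<\omega$. The presheaf sending $\theta\in\Theta$ to the space of exponentiable functors $X\rt\theta$ does not satisfy the Segal condition. Hence exponentiable functors of $n$-categories are not classified by maps into any large Segal presheaf on $\Theta$, complete or not.
\end{corollary}
\begin{proof}
Exponentiable functors satisfy \ref{G1} and \ref{G2}. Every functor to a globe is exponentiable, because $\Cat_n/D_k$ is cartesian closed; this is one of the axioms verified for $\Cat_n$ in \cite{BSP}. By Lemma \ref{lem:example}, condition \ref{G3} must fail.
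\end{proof}

\end{document}
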